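\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title[Infinite geodesics via the triangle inequality]{Infinite geodesics in
Heisenberg groups via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 22E25, 51F99}
\keywords{Heisenberg group, homogeneous norms, geodesics, strict convexity}

\begin{document}

\begin{abstract}
Balogh and Calogero proved by optimal control that all infinite geodesics of a
homogeneous distance on a Heisenberg group are lines exactly when the induced
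horizontal norm is strictly convex. We give a short, self-contained proof based
on the group law, the dilations and the triangle inequality. It also shows,
for every homogeneous distance, that infinite geodesics project to geodesics of
the horizontal normed space.
\end{abstract}
\maketitle

\section{Introduction}

Balogh, F\"assler and Sobrino \cite{BFS} showed that isometric embeddings
between Heisenberg groups with homogeneous distances are affine, provided that
all infinite geodesics of the target are lines. They named this hypothesis the
\emph{geodesic linearity property} (GLP). The distances having it were
determined by Balogh and Calogero \cite{BC}, and Hakavuori \cite{Hak} extended
their result to all Carnot groups of step two; the sub-Riemannian case goes back
to Kishimoto \cite{Kis}. Both \cite{BC} and \cite{Hak} rest on Pontryagin's
Maximum Principle. The aim of this note is to derive the theorem of \cite{BC}
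directly from the definitions, which we now recall.

The \emph{Heisenberg group} $\Hn$ is $\R^{2n}\times\R$ with the product
\begin{equation}\label{law}
(z,t)*(z',t')=\bigl(z+z',\,t+t'+2\omega(z,z')\bigr),
\end{equation}
where $\omega(z,z')=\langle z,Jz'\rangle$ and $J(x,y)=(-y,x)$ for
$x,y\in\R^n$. The form $\omega$ is skew-symmetric, and $J$ preserves the
Euclidean norm $\|\cdot\|$. The neutral element is $e=(0,0)$, we have
$(z,t)^{-1}=(-z,-t)$, and the elements $(0,t)$ are central.

A \emph{homogeneous norm} is a function $\hat N:\Hn\to[0,\infty)$ that vanishes
exactly at $e$ and satisfies
\[
\hat N(g^{-1})=\hat N(g),\qquad
\hat N(g*g')\le\hat N(g)+\hat N(g'),\qquad
\hat N(\lambda z,\lambda^2t)=\lambda\hat N(z,t)
\]
for all $g,g',(z,t)\in\Hn$ and $\lambda>0$. The corresponding
\emph{homogeneous distance} is $d(g,g')=\hat N(g^{-1}*g')$. The formula
\[
N(z)=\hat N(z,0)
\]
defines a norm on $\R^{2n}$ (see Proposition \ref{basic}). As usual, $N$ is
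called \emph{strictly convex} if its unit sphere contains no non-trivial
segment. Equivalently, non-zero vectors with $N(z+z')=N(z)+N(z')$ are positive
multiples of each other.

A \emph{geodesic} is a map $\gamma$ from an interval $I$ to $\Hn$ with
$d(\gamma(s),\gamma(s'))=|s-s'|$ for all $s,s'\in I$. It is a \emph{ray} if
$I=[0,\infty)$ and an \emph{infinite geodesic} if $I=\R$. We always write
$\gamma(s)=(z(s),t(s))$ and call $z$ the \emph{projection} of $\gamma$. A
\emph{horizontal line} is a curve $s\mapsto g*(sv,0)$ with $v\ne0$; by
\eqref{law} it is a straight line of $\R^{2n+1}$.

\begin{thm}[Balogh--Calogero]\label{main}
Let $d$ be any homogeneous distance on $\Hn$ and let $N$ be the norm it induces
on $\R^{2n}$. If $N$ is strictly convex, every infinite geodesic is a horizontal
line. Otherwise some infinite geodesic is not a line. Thus the GLP of $(\Hn,d)$
is equivalent to the strict convexity of $N$.
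\end{thm}

The difficulty lies in the first assertion. The proof in \cite{BC} passes to the
associated sub-Finsler distance and applies the Maximum Principle on bounded
intervals. It then controls the non-unique multipliers by convex analysis and
ends with a blow-down argument. The proof in \cite{Hak} combines the Maximum
Principle and convex analysis with a blow-down theorem from \cite{HL2}.

Our approach is to take a shortcut. Replace an initial arc of a ray by the
horizontal segment over the chord of its projection. This displaces all later
points vertically by one fixed amount. At a later point $(z,t)$ the displacement
can be undone by a single conjugation, at a cost of order $1/\|z\|$. The
projection of a ray is unbounded, so this cost is as small as we please. Hence
the shortcut cannot have saved anything, and the projection is a geodesic.

Correcting central errors by commutators is an established technique, used by
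Leonardi and Monti \cite{LM} and by Hakavuori and Le Donne \cite{HL1,HL2}. The
closest precedent is \cite[Section 2]{HL2}, where it already takes the form of a
triangle inequality. It is applied in that paper to show that, in a sub-Finsler
Carnot group, the projection of an infinite geodesic either is a geodesic or
stays at bounded distance from a hyperplane. That correction needs as many
independent long chords as the rank of the group. Our observation is that in
$\Hn$ one long chord suffices. The second alternative then becomes boundedness
of the projection, which is easily excluded. A related fact is the invariance of
horofunctions under the centre, which Fisher and Nicolussi Golo
\cite[Proposition 2.4]{FN} obtained from the Lipschitz estimates of \cite{LN};
it would give another route to Proposition \ref{shortcut}. None of these results
is used below.

Section \ref{s:prelim} records three elementary inequalities, Section
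\ref{s:metric} carries out the shortcut, and Section \ref{s:proof} completes the
proof of Theorem \ref{main}. Section \ref{s:final}, which is not needed for that
proof, shows that the method also recovers the theorem of \cite{Hak}.

\section{Preliminary results on homogeneous norms}\label{s:prelim}

Put $\kappa=\hat N(0,1)>0$. Homogeneity and symmetry give
$\hat N(0,t)=\kappa\sqrt{|t|}$ and $N(\lambda z)=|\lambda|N(z)$ for all real $t$
and $\lambda$. The next statement is standard; compare \cite[Section 2.2]{BFS}
and \cite[Lemma 2.5]{Hak}.

\begin{proposition}\label{basic}
The function $N$ is a norm, and every $g=(z,t)\in\Hn$ satisfies
\begin{itemize}
\item[i.] $\hat N(g)\le N(z)+\kappa\sqrt{|t|}$;
\item[ii.] $N(z)\le\hat N(g)$;
\item[iii.] $\kappa\sqrt{|t|}\le2\hat N(g)$.
\end{itemize}
\end{proposition}

\begin{proof}
Inequality i.\ follows from $g=(z,0)*(0,t)$. For a positive integer $k$ we have
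$(kz,0)=g^k*(0,-kt)$, so $kN(z)\le k\hat N(g)+\kappa\sqrt{k|t|}$. Dividing by
$k$ and letting $k\to\infty$ gives ii. Inequality iii.\ follows from ii.\ and
$(0,t)=(-z,0)*g$. Finally, ii.\ applied to $(z,0)*(z',0)$ yields
$N(z+z')\le N(z)+N(z')$.
\end{proof}

If $\gamma$ is a geodesic, then ii.\ and iii., applied to
$\gamma(s)^{-1}*\gamma(s')$, read
\begin{align}
N\bigl(z(s')-z(s)\bigr)&\le|s'-s|,\label{hor}\\
\bigl|t(s')-t(s)-2\omega(z(s),z(s'))\bigr|&\le4\kappa^{-2}|s'-s|^2.\label{vert}
\end{align}

\section{Metric approach to geodesics in
\texorpdfstring{$\Hn$}{the Heisenberg group}}\label{s:metric}

Strict convexity is not assumed in this section. We first check that a ray cannot
stay in a vertical cylinder, a fact obtained in \cite{BC} by blowing down.

\begin{proposition}\label{unbounded}
If $\gamma$ is a ray with $\gamma(0)=e$, then the sequence
$(z(k))_{k\in\mathbb N}$ is unbounded.
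\end{proposition}

\begin{proof}
Otherwise $t(k+1)-t(k)$ is bounded by \eqref{vert}, so $t(k)=O(k)$. Part i.\ of
Proposition \ref{basic} then gives $k=\hat N(\gamma(k))=O(\sqrt k)$, which is
absurd.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{shortcut}
If $\gamma$ is a ray or an infinite geodesic, then
\[
N\bigl(z(s')-z(s)\bigr)=s'-s\qquad\text{whenever } s<s'.
\]
\end{proposition}

\begin{proof}
Replace $\gamma$ by the ray $r\mapsto\gamma(s)^{-1}*\gamma(s+r)$ and put
$a=s'-s$. Then $\gamma(0)=e$, and by \eqref{hor} we only have to show that
$N(z(a))\ge a$.

Let $k>a$ be an integer with $z(k)\ne0$. Replacing the first factor of
$\gamma(k)=\gamma(a)*\bigl(\gamma(a)^{-1}*\gamma(k)\bigr)$ by $(z(a),0)$, we get
\[
(z(a),0)*\bigl(\gamma(a)^{-1}*\gamma(k)\bigr)=\bigl(z(k),\,t(k)-t(a)\bigr).
\]
To restore the last coordinate we use the identity
\begin{equation}\label{conj}
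(u,0)*(w,\tau)*(-u,0)=\bigl(w,\,\tau+4\omega(u,w)\bigr),
\end{equation}
which is immediate from \eqref{law}. The vector
\[
u_k=\frac{t(a)}{4\|z(k)\|^2}\,Jz(k)
\]
satisfies $4\omega(u_k,z(k))=t(a)$, and therefore
\[
\gamma(k)=(u_k,0)*(z(a),0)*\bigl(\gamma(a)^{-1}*\gamma(k)\bigr)*(-u_k,0).
\]
The triangle inequality now gives
\[
k\le N(z(a))+(k-a)+2N(u_k).
\]
Since $\|u_k\|=|t(a)|/(4\|z(k)\|)$, Proposition \ref{unbounded} shows that
$u_k\to0$ along a subsequence. Hence $a\le N(z(a))$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{\texorpdfstring{$N$}{N} is strictly convex}
Let $\gamma$ be an infinite geodesic. After a left translation we may assume that
$\gamma(0)=e$. For $s<s'<s''$, Proposition \ref{shortcut} says that the vectors
$z(s')-z(s)$ and $z(s'')-z(s')$ have norms $s'-s$ and $s''-s'$, while their sum
has norm $s''-s$. By strict convexity,
\[
\frac{z(s')-z(s)}{s'-s}=\frac{z(s'')-z(s')}{s''-s'}.
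\]
Thus $z(s)=sv$ for all $s$, where $v=z(1)$ and $N(v)=1$. The term with $\omega$
in \eqref{vert} now vanishes, so $|t(s')-t(s)|\le4\kappa^{-2}|s'-s|^2$. Hence $t$
has derivative zero everywhere, and $\gamma(s)=(sv,0)$.

\subsection{\texorpdfstring{$N$}{N} is not strictly convex}
This direction is due to \cite[Proposition 3.14]{BFS}, and we use the broken line
from Section 3.1 of that paper. The unit sphere of $N$ contains a segment with
endpoints $u\ne v$, so that $N(au+bv)=a+b$ for all $a,b\ge0$. Define
$\gamma(s)=(su,0)$ for $s\le0$ and $\gamma(s)=(sv,0)$ for $s\ge0$. Each half of
$\gamma$ is a geodesic. For $a,b\ge0$ we have
$\gamma(-a)^{-1}*\gamma(b)=(au,0)*(bv,0)$, so part ii.\ of Proposition
\ref{basic} and the triangle inequality give
\[
a+b=N(au+bv)\le d\bigl(\gamma(-a),\gamma(b)\bigr)\le a+b.
\]
Therefore $\gamma$ is an infinite geodesic. It is not a line, because $u$ and $v$
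are unit vectors with $u\ne\pm v$. This proves Theorem \ref{main}.\qed

\section{Examples and final remarks}\label{s:final}

Proposition \ref{shortcut} holds for all homogeneous distances on $\Hn$, but it
may fail in other groups of step two.

\begin{example}
Give $\mathbb H^1\times\R$ the sum of the sub-Riemannian distance of
$\mathbb H^1$ and the usual distance of $\R$. Follow a geodesic of $\mathbb H^1$
from $e$ to the central element $(0,1)$, and then move forever along the factor
$\R$. The result is a ray whose projection begins with a closed loop.
\end{example}

For strictly convex norms, one more shortcut takes care of such abelian factors.
Let $V,W$ be finite-dimensional Euclidean spaces, let $\omega:V\times V\to W$ be
bilinear and skew-symmetric, and let $G=V\times W$ carry the product \eqref{law}.
Every Carnot group of step two has this form. We define $\hat N$, $d$ and $N$ as
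before. Expanding $t$ in a basis of $W$ gives $\hat N(0,t)\le C\sqrt{\|t\|}$. In
particular $\hat N(0,\cdot)$ is continuous, so by compactness and homogeneity it
is comparable to $\sqrt{\|\cdot\|}$. Consequently Section \ref{s:prelim} remains
valid in $G$, with other constants.

\begin{proposition}[Hakavuori \cite{Hak}]
If $N$ is strictly convex, then every ray of $(G,d)$ starting at $e$ has the form
$\gamma(s)=(sv,0)$. Hence every infinite geodesic of $(G,d)$ is a horizontal
line.
\end{proposition}

\begin{proof}
The second claim follows from the first, applied after translation to each
half-line $[-R,\infty)$. As in Section \ref{s:proof}, it suffices to show that
$z(s)=sv$. We use induction on $\dim W$; the case $W=\{0\}$ falls under Case 2.

\emph{Case 1: the sequence $\omega(y,z(k))$ is unbounded for some $y\in V$.}
Pass to a subsequence along which $r_k=\|\omega(y,z(k))\|\to\infty$ and
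$\omega(y,z(k))/r_k$ tends to a unit vector $c$. Fix $\rho\in\R$ and put
$q=(0,\rho c)$. By \eqref{conj}, conjugating $\gamma(k)*q$ by
$(-\rho y/(4r_k),0)$ gives $\gamma(k)*(0,o(1))$. Since $q$ is central, for fixed
$0\le s<s'$ we obtain
\[
k-o(1)\le\hat N(\gamma(k)*q)
\le s+\hat N\bigl(\gamma(s)^{-1}*\gamma(s')*q\bigr)+(k-s').
\]
Hence $\hat N(\gamma(s)^{-1}*\gamma(s')*q)\ge s'-s$ for every $\rho$. By
Proposition \ref{basic}, $g\mapsto\inf_\rho\hat N(g*(0,\rho c))$ defines a
homogeneous norm on the quotient group $V\times(W/\R c)$, and it induces the same
$N$. We have just shown that $\gamma$ descends to a ray of this quotient, so the
induction hypothesis applies.

\emph{Case 2: the sequence $\omega(y,z(k))$ is bounded for every $y\in V$.}
Then $\omega(z(k),z(k+1))=\omega(z(k),z(k+1)-z(k))$ is bounded, so $t(k)=O(k)$
and $k-O(\sqrt k)\le N(z(k))\le k$. A subsequence of $z(k)/k$ thus converges to a
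vector $v$ with $N(v)=1$ and $\omega(\cdot,v)=0$. In particular $\R v\times W$ is
central.

Fix positive integers $a,m$, put $h=1/m$, and for $i\ge1$ write
\[
g_i=\gamma((i-1)h)^{-1}*\gamma(ih)=(hv_i,\tau_i).
\]
Then $N(v_i)\le1$ and $\|\tau_i\|\le C'h^2$, with $C'$ depending only on
$\hat N$. Take a linear form $\ell\le N$ with $\ell(v)=1$. As $z(k)/k$ is the
mean of $v_1,\dots,v_{km}$, we have $\limsup_i\ell(v_i)=1$. By strict convexity,
$v$ is the only point of the unit ball where $\ell=1$, so a subsequence of
$(v_i)$ tends to $v$. Choose a set $S$ of $am$ indices $i>am$ with
$N(v_i-v)\le h$, and let $M=\max S$.

In the product $\gamma(Mh)=g_1*\dots*g_M$, replace $g_i$ by $(h(v_i+v),0)$ for
$i\le am$ and by $(h(v_i-v),0)$ for $i\in S$. Each replacement multiplies the
product by a central element $(\pm hv,-\tau_i)$. The two signs occur equally
often, so the total change is $(0,\tau)$ with $\|\tau\|\le2aC'h$. The triangle
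inequality gives
\[
Mh\le h\sum_{i=1}^{am}N(v_i+v)+ah+(M-2am)h+\hat N(0,\tau).
\]
The map $z$ is Lipschitz, and $v_i$ is the mean of $\dot z$ over $[(i-1)h,ih]$.
Using Jensen's inequality and letting $m\to\infty$, we find
$2a\le\int_0^aN(\dot z(s)+v)\,ds$. Since $N(\dot z)\le1$ almost everywhere,
strict convexity forces $\dot z=v$ almost everywhere on $[0,a]$. As $a$ is
arbitrary, $z(s)=sv$ for all $s\ge0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BC}
Z.~M. Balogh and A.~Calogero.
\newblock Infinite geodesics of sub-Finsler distances in Heisenberg groups.
\newblock {\em Int. Math. Res. Not. IMRN}, 2021(7):4805--4837, 2021.
arXiv:1807.10369.

\bibitem{BFS}
Z.~M. Balogh, K.~F\"assler, and H.~Sobrino.
\newblock Isometric embeddings into Heisenberg groups.
\newblock {\em Geom. Dedicata}, 195:163--192, 2018. arXiv:1706.02077.

\bibitem{FN}
N.~Fisher and S.~Nicolussi Golo.
\newblock Sub-Finsler horofunction boundaries of the Heisenberg group.
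\newblock {\em Anal. Geom. Metr. Spaces}, 9:19--52, 2021. arXiv:2009.06820.

\bibitem{Hak}
E.~Hakavuori.
\newblock Infinite geodesics and isometric embeddings in Carnot groups of step 2.
\newblock {\em SIAM J. Control Optim.}, 58(1):447--461, 2020. arXiv:1905.03214.

\bibitem{HL1}
E.~Hakavuori and E.~Le Donne.
\newblock Non-minimality of corners in subriemannian geometry.
\newblock {\em Invent. Math.}, 206:693--704, 2016.

\bibitem{HL2}
E.~Hakavuori and E.~Le Donne.
\newblock Blowups and blowdowns of geodesics in Carnot groups.
\newblock {\em J. Differential Geom.}, 123(2):267--310, 2023. arXiv:1806.09375.

\bibitem{Kis}
I.~Kishimoto.
\newblock Geodesics and isometries of Carnot groups.
\newblock {\em J. Math. Kyoto Univ.}, 43(3):509--522, 2003.

\bibitem{LN}
E.~Le Donne and S.~Nicolussi Golo.
\newblock Regularity properties of spheres in homogeneous groups.
\newblock {\em Trans. Amer. Math. Soc.}, 370:2057--2084, 2018. arXiv:1509.03881.

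\bibitem{LM}
G.~P. Leonardi and R.~Monti.
\newblock End-point equations and regularity of sub-Riemannian geodesics.
\newblock {\em Geom. Funct. Anal.}, 18(2):552--582, 2008.

\end{thebibliography}

\end{document}
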